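# Non-Einstein two-step nilradicals: all types and the exact number of moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all types $(p,q)$ in which there is an indecomposable two-step nilpotent Lie algebra admitting no nilsoliton. This completes results of Jablonski and Oscari and answers a question of Oscari. For all sufficiently large $q$ and all $3\le p\le\binom q2-3$, we compute exactly the dimension and the number of moduli of the set of such algebras.

## 1. Introduction

A real nilpotent Lie algebra $\mathfrak n$ is an *Einstein nilradical*, or briefly *Einstein*, if it has an inner product with $\mathrm{Ric}\in\mathbb RI+\mathrm{Der}(\mathfrak n)$. Such an inner product is a *nilsoliton*. A two-step algebra has *type* $(p,q)$ if $[\mathfrak n,\mathfrak n]$ has dimension $p$ and codimension $q$. Put
$$D=\binom q2,\qquad p^*=D-p.$$

### Previous results

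Generic two-step algebras are Einstein [E, N1, J1]. The best results I know in the opposite direction are the following.

* Jablonski [J1] constructed indecomposable non-Einstein algebras for $q\ge8$ and $2\le p\le\frac54q-8$, with at least $\frac18\left[q-\frac45(p+8)-7\right]$ moduli.
* Oscari [O] constructed them for $q\ge21$ and $q-1\le p\le D-2q+9$. He posed the range $D-2q+10\le p\le D-2$ as an open question.
* Nikolayevsky [N1, N2] classified the Einstein algebras with $p=2$, and those with $q\le5$ and $(p,q)\ne(5,5)$.
* Will [W] found non-Einstein curves of type $(3,6)$. Lauret and Oscari [LO] found families of types $(2,q)$ and $(3,8)$.

The lower bounds for moduli of indecomposable non-Einstein algebras in these papers grow at most linearly in $q$.

### New results

**Theorem A.** *A non-Einstein algebra of type $(p,q)$ exists if and only if one of the following holds:*

* $q=5$ and $5\le p\le7$;
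* $q=6$ and $3\le p\le12$;
* $q=7$ and $3\le p\le19$;
* $q\ge8$ and $2\le p\le D-2$.

*In each case it can be chosen indecomposable.*

Isomorphism classes of type $(p,q)$ are the $GL_q(\mathbb R)$-orbits in the Grassmannian $\mathrm{Gr}(p,\Lambda^2\mathbb R^q)$, which has dimension $pp^*$. Let $\mathcal N$ be the set of non-Einstein points, and $\mathcal N^{\rm ind}$ the subset of indecomposable ones. Both sets are semialgebraic by quantifier elimination.

The *number of moduli* of an invariant semialgebraic set $X$ is its modality
$$\operatorname{mod}X=\max_j\,(\dim X_j-j),$$
where $X_j$ is the union of the $j$-dimensional orbits in $X$. This is the largest dimension of a semialgebraic family of pairwise non-isomorphic algebras in $X$. Define
$$k(p)=\max\{1,\lfloor 2p/q\rfloor\},\qquad A(p)=(p-k(p))\,(q-1-k(p)).$$
Let $\tilde A(p)=A(p)-1$ if $p<q$, and $\tilde A(p)=A(p)$ otherwise. Finally put
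$$c=\min\{A(p),A(p^*)\}-(q-1),\qquad \tilde c=\min\{\tilde A(p),\tilde A(p^*)\}-(q-1),$$
$$\mathcal M=pp^*-(q^2-1).$$
In the range below, $\mathcal M$ is the number of moduli of generic algebras.

**Theorem B.** *Let $q\ge6$, $3\le p\le D-3$ and $(p,q)\neq(3,6),(12,6)$. Then $\mathcal N^{\rm ind}$ is nonempty, and*
$$\dim\mathcal N^{\rm ind}\ge pp^*-c,\qquad \operatorname{mod}\mathcal N^{\rm ind}\ge\mathcal M-\tilde c.$$

**Theorem C.** *There is an absolute constant $q_0$ such that, for all $q\ge q_0$ and all $3\le p\le D-3$,*
$$\dim\mathcal N=\dim\mathcal N^{\rm ind}=pp^*-c,\qquad \operatorname{mod}\mathcal N=\operatorname{mod}\mathcal N^{\rm ind}=\mathcal M-\tilde c.$$

We have $\mathcal M-\tilde c=(1-O(1/q))\mathcal M$ uniformly in $p$. This number equals $(q^2-5q-8)/2$ for $p=3$, and is asymptotic to $q^4/16$ for $p\sim D/2$. In type $(20,100)$, for example, the bound of [J1] gives 9 moduli. Theorem B gives 86839, while $\mathcal M=88601$.

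I do not compute $q_0$, and I do not count moduli for $p=2$ or $p=D-2$.

## 2. Preliminaries

Let $V=\mathbb R^q$. A $p$-dimensional subspace $W\subset\Lambda^2V$ defines the algebra
$$\mathfrak n_W=V^*\oplus W^*,\qquad [X,Y](w)=\langle X\wedge Y,w\rangle.$$
The rank of $\mathrm{ad}_X$ equals the rank of the contraction $\iota_X:W\to V$. Put
$$\mathfrak g_W=\{\xi\in\mathfrak{sl}(V):\xi W\subset W\}.$$
The orbit of $W$ has dimension $q^2-1-\dim\mathfrak g_W$. The annihilator $W^\perp\subset\Lambda^2V^*$ defines the *dual* algebra, of type $(p^*,q)$. Its stabilizer is the transpose of $\mathfrak g_W$.

Give $V$ an inner product with orthonormal basis $e_i$. Make the $e_i\wedge e_j$ with $i<j$ orthonormal, and identify $e_i\wedge e_j$ with the skew matrix $E_{ij}-E_{ji}$. Given a basis $w_\alpha$ of $W$, declare the dual basis of $W^*$ orthonormal and orthogonal to $V^*$. Up to automorphisms, every inner product on $\mathfrak n_W$ arises in this way. The standard Ricci formula is
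$$2\,\mathrm{Ric}=\Big(-\sum_\alpha w_\alpha^Tw_\alpha\Big)\oplus\big(\langle w_\alpha,w_\beta\rangle\big)_{\alpha\beta}.\tag{1}$$

Call $W$ *balanced* if an orthonormal basis of $W$ satisfies
$$\sum_\alpha w_\alpha^Tw_\alpha=\delta I,\qquad\text{where }\delta=2p/q.$$
Then $\mathfrak n_W$ is Einstein, by (1) and because $I\oplus2I$ is a derivation. The corresponding sum for all of $\Lambda^2V$ is $(q-1)I$. Hence $W$ is balanced if and only if $W^\perp$ is.

We use the following published results.

**(F1)** [N1, Theorems 6, 7] Being Einstein depends only on the complexification. A direct sum of ideals is Einstein if and only if each summand is.

**(F2)** [N1, Theorem 1] Let $\phi$ be a real diagonalizable derivation with $\operatorname{tr}\phi\psi=\operatorname{tr}\psi$ for all derivations $\psi$. If $\mathfrak n$ is Einstein, then $\mathrm{ad}_\phi$ has no negative eigenvalue on $\mathrm{Der}(\mathfrak n)$.

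**(F3)** [N2; N1, Proposition 2; see also L] All algebras with $p\in\{1,D-1,D\}$ are Einstein. For $q\le5$ and $(p,q)\ne(5,5)$, non-Einstein algebras occur exactly in types $(6,5)$ and $(7,5)$.

**(F4)** [El, GL; see also J2] Let $h\ge5$ and $3\le m\le\binom h2-3$. A generic $U\in\mathrm{Gr}(m,\Lambda^2\mathbb C^h)$ has $\mathfrak g_U=0$, with these exceptions.

* For $(m,h)=(3,5),(7,5)$, the algebra $\mathfrak g_U$ is $\mathfrak{sl}_2$, acting irreducibly on $\mathbb C^5$.
* For $(m,h)=(3,6),(12,6)$, it is spanned by a conjugate of $\mathrm{diag}(1,1,1,-1,-1,-1)$. For $m=3$ this element annihilates $U$.

"Generic" means on a nonempty Zariski open set. Real points are Zariski dense in our parameter spaces, so genericity can be checked over $\mathbb C$.

## 3. Large families: proof of Theorem B

The following obstruction is an elementary instance of the closed-orbit criteria of [E, N1].

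**Lemma 1.** *Suppose that $\mathfrak g_W$ consists of nilpotent elements, and that $\operatorname{rank}\mathrm{ad}_X\le k(p)$ for some $0\ne X\in V^*$. Then $\mathfrak n_W$ and its dual are indecomposable and non-Einstein.*

*Proof.* By hypothesis, every diagonalizable endomorphism of $V$ preserving $W$ is scalar. A decomposition of either algebra would give a non-scalar projection preserving $W$. So both are indecomposable.

Suppose one of them has a nilsoliton. The corresponding derivation is symmetric and block diagonal by (1). It is therefore scalar on the generators, and hence on the commutator. By (1), $W$ or $W^\perp$ is balanced for some inner product. In either case $W$ is balanced.

Identify $V^*$ with $V$ and normalize $|X|=1$. Put $k=k(p)$, and choose an orthonormal basis of $W$ with $w_\alpha X=0$ for $\alpha>k$.

Suppose first that $k\le\delta$. We have $|w_\alpha X|\le1$, with equality only if $w_\alpha\in X\wedge V$. Since $\delta=\sum_{\alpha\le k}|w_\alpha X|^2$, equality holds for all $\alpha\le k$. The other $w_\alpha$ lie in $\Lambda^2X^\perp$. So the orthogonal projection onto $\mathbb RX$ preserves $W$, a contradiction.

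Otherwise $k=1$, and $w_1^Tw_1X=\delta X$. The unit vector $Y=w_1X/\sqrt\delta$ is orthogonal to $X$ and satisfies $w_1Y=-\sqrt\delta X$. Balancedness gives $w_\alpha Y=0$ for $\alpha>1$. Hence
$$W\subset\mathbb R\,X\wedge Y\oplus\Lambda^2\{X,Y\}^\perp.$$
The endomorphism with eigenvalue $1$ on $X$, $-1$ on $Y$ and $0$ on $\{X,Y\}^\perp$ annihilates $W$. This is again a contradiction. ∎

**Proposition 2.** *Let $q\ge6$, $p\ge3$, $p^*>\max\{4,q/2\}$ and $(p,q)\ne(3,6)$. The set of $W$ satisfying the hypotheses of Lemma 1 is nonempty and has dimension at least $pp^*-A(p)+q-1$. It has at least $\mathcal M-\tilde A(p)+q-1$ moduli.*

*Proof.* Put
$$k=k(p),\qquad l=q-1-k,\qquad p'=p-k,\qquad r=p^*-l=\binom{q-1}2-p'.$$
Since $p^*>q/2$, we have $l\ge2$. Since $q\ge6$, we have $p\ge3k$ and $l\le\lceil2p^*/q\rceil\le\lceil p^*/3\rceil$. The latter gives $r\ge2l-2$. If $l=2$, then $r\ge3$ because $p^*\ge5$. Thus
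$$l\ge2,\qquad p'\ge2k,\qquad r\ge l+1.\tag{2}$$

Let $\mathcal Y$ be the set of pairs $(H,W)$, where $H=\ker X$ is a hyperplane in $V$ and $\iota_X:W\to H$ has rank $k$. Let $W'$ and $K$ be the kernel and image of this map. Choosing $e_0$ with $X(e_0)=1$, we can write
$$W=W'+\{e_0\wedge v+\omega(v):v\in K\}.$$
Here $W'\in\mathrm{Gr}(p',\Lambda^2H)$, $K\in\mathrm{Gr}(k,H)$ and $\omega\in\mathrm{Hom}(K,\Lambda^2H/W')$ are arbitrary. So $\mathcal Y$ is smooth and irreducible, of dimension
$$q-1+p'r+kl+kr=pp^*-A(p)+q-1.$$
We claim that a generic point of $\mathcal Y$ has three properties.

**(G1)** *No $0\neq\eta\in H^*$ satisfies $\iota_\eta W'\subset K$.*

Contraction with $\eta$ maps $\Lambda^2H$ onto $\ker\eta$. If $\eta|_K\ne0$, the condition on $W'$ has codimension $p'l$, while $[\eta]$ has $k+l-1$ parameters. If $\eta|_K=0$, it has codimension $p'(l-1)$, while $[\eta]$ has $l-1$ parameters. By (2), the codimension is the larger number in both cases.

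**(G2)** *The map $\omega$ is not of the form $v\mapsto h\wedge v$ with $h\in H$.*

Such maps form a space of dimension at most $k+l$, and at most $l$ if $k=1$. By (2), this is less than $kr$.

**(G3)** *Every $\xi\in\mathfrak{gl}(V)$ preserving $H$ and $W$ is scalar on $H$.*

Such a $\xi$ preserves $W'$ and $K$.

Suppose first that $p\ge4$. Then $p',r\ge3$, so (F4) applies to $W'$. If $\dim\mathfrak g_{W'}\le1$, no nonzero element of $\mathfrak g_{W'}$ preserves a generic $K$. In the $\mathfrak{sl}_2$ case, each nonzero element has only finitely many invariant subspaces in $\mathbb C^5$. The $K$ preserved by some nonzero element then form a set of dimension at most $2<\dim\mathrm{Gr}(k,H)$. This proves (G3) for $p\ge4$.

Now let $p=3$. Then $q\ge7$ and $K=\mathbb Re_1$. Put $\bar H=H/K$ and choose a splitting $H=K\oplus\bar H$. The images $\bar W'\subset\bar W\subset\Lambda^2\bar H$ of $W'\subset W$ form a generic flag of dimensions $2,3$. Also
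$$W'=\{w+e_1\wedge Tw:w\in\bar W'\},$$
where $T\in\mathrm{Hom}(\bar W',\bar H)$ can be chosen independently of the flag.

The induced map $\bar\xi$ on $\bar H$ preserves the flag. Write $\xi e_1=be_1$ and $\xi h=\bar\xi h+\eta(h)e_1$ for $h\in\bar H$. Invariance of $W'$ says that
$$T\bar\xi w-\bar\xi Tw=bTw+\iota_\eta w\qquad(w\in\bar W').$$
So $\bar\xi$ preserves the span of the class of $T$ in
$$Q=\mathrm{Hom}(\bar W',\bar H)/\{\iota_\eta:\eta\in\bar H^*\}.$$

If $q\ge9$, then $\bar\xi$ is scalar by (F4). If $q=7$ or $8$, the stabilizer of the flag in $\mathfrak{sl}(\bar H)$ is spanned by one semisimple element $\zeta$, which is non-scalar on $Q$:

* For $q=8$, $\zeta$ kills $\bar W'$ and has eigenvalues $\pm1$ on $\bar H$, each three times. Both $1$ and $-1$ therefore occur on $Q$.
* For $q=7$, the $\mathfrak{sl}_2$-module $\Lambda^2\bar H$ has irreducible summands of dimensions $7$ and $3$. So $\bar W$ is the adjoint module, and the stabilizer of a generic plane in it is a Cartan subalgebra. Normalize $\zeta$ to have eigenvalues $\pm1$ on $\bar W'$ and $0,\pm1,\pm2$ on $\bar H$. Both $3$ and $-3$ then occur on $Q$.

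Thus for generic $T$, the map $\bar\xi$ is scalar in all cases. After subtracting that scalar, $\xi|_H=\eta'\otimes e_1$ with $\eta'\in H^*$. For $w\in W'$ we get
$$\xi w=e_1\wedge\iota_{\eta'}w\in W'\cap(e_1\wedge H)=0.$$
By (G1), $\eta'=0$. This proves (G3).

*The projection $\mathcal Y\to\mathrm{Gr}(p,\Lambda^2V)$ is an immersion wherever (G1) holds.* Take a curve $(\ker X_t,W_t)$ in $\mathcal Y$ with $\dot W=0$ at $t=0$. Extend $w\in W'$ to a curve $w_t\in W_t'$, so that $\dot w\in W$. Differentiating $\iota_{X_t}w_t=0$ gives $\iota_{\dot X}w=-\iota_X\dot w\in K$. Hence $\dot X|_H=0$, as required.

*At a generic point, $\mathfrak g_W$ consists of nilpotent elements.* Let $\xi\in\mathfrak g_W$. It preserves $H$, because the projection is an immersion. By (G3), after subtracting a scalar we have $\xi|_H=0$ and $\xi e_0=ae_0+h$ with $h\in H$. Invariance of $W$ gives $h\wedge v\equiv a\,\omega(v)$ modulo $W'$ for all $v\in K$. By (G2), $a=0$. The original $\xi$ is thus a scalar plus a nilpotent. Being traceless, it is nilpotent.

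This proves the dimension bound. All orbits have dimension at most $q^2-1$. If $p<q$, then $K=\mathbb Re_1$, and the map $e_0\mapsto e_1$, $H\to0$ lies in $\mathfrak g_W$. The orbits in our family then have dimension at most $q^2-2$. The bound on moduli follows. ∎

*Proof of Theorem B.* Lemma 1 covers duals, so we may assume $p\le p^*$. Proposition 2 applies to $p$. It also applies to $p^*$, which finishes the proof, unless $p\le\max\{4,q/2\}$.

In that case $p<q$, so it suffices to check $A(p)\le A(p^*)$. For $p\le q/2$,
$$A(p)=(p-1)(q-2)\le\tfrac12(q-2)^2\le p^*-q+2=A(p^*).$$
For $(4,6)$ and $(4,7)$, the inequality reads $12\le16$ and $15\le26$. ∎

## 4. The dimension of the non-Einstein locus

### 4.1 Reduction to weighted graphs

Consider the complete graph on $\{1,\dots,q\}$. Given $\lambda\in\mathbb R^q$, the edge $e=ij$ has *level* $\lambda_e=\lambda_i+\lambda_j$. Given edge weights $s_e\in[0,1]$, put
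$$\bar s_e=1-s_e,\qquad d_i=\sum_js_{ij}.$$
We write $s(>\tau)$ for the total $s$-weight of the edges of level greater than $\tau$, and similarly for other conditions and for $\bar s$.

Call $(\lambda,s)$ *admissible* if $\lambda$ is nonconstant, $\sum_es_e=p$, and:

1. the total $s$-weight of each level is an integer;
2. $\lambda_i\ge\lambda_j$ implies $d_i\ge d_j$.

Define
$$N=\sum_{\lambda_e>\lambda_f}s_e\bar s_f,\qquad n=\#\{(i,j):\lambda_i>\lambda_j\}.$$

**Lemma 3.** *The codimension of $\mathcal N$ is at least the minimum of $N-n$ over admissible pairs.*

*Proof.* Let $G=SL_q(\mathbb C)$ act on the complex Grassmannian with its Plücker embedding. For a subspace $U$ with orthogonal projection $\pi_U$, put $s_{ij}=|\pi_U(e_i\wedge e_j)|^2$. The moment map $m(U)$ is a traceless Hermitian matrix with diagonal entries $d_i-\delta$. For real $U$, it vanishes exactly when $U$ is balanced.

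Let $W\in\mathcal N$. If the $G$-orbit of its Plücker vector were closed, the real orbit would be closed and would contain a zero of $m$ [BHC, RS]. Then $\mathfrak n_W$ would be Einstein. So this orbit is not closed.

We claim that there are $g\in G$, a nonzero traceless real diagonal matrix $\lambda$, and a $\lambda$-invariant subspace $W_0$ such that $m(W_0)\in\{0,\lambda\}$ and
$$\dim(gW\cap F_\tau)=\dim(W_0\cap F_\tau)\quad\text{for all }\tau.\tag{3}$$
Here $F_\tau$ is spanned by the $e_i\wedge e_j$ of level at least $\tau$.

If $W$ is unstable, use the Kirwan–Ness stratification [K, §§6, 12; Ne]. It provides $g$ and $\lambda\neq0$ such that the closure of the orbit of $\lim_{t\to\infty}e^{-t\lambda}gW$ under the centralizer of $\lambda$ contains a point $W_0$ with $m(W_0)=\lambda$. Neither taking this limit nor passing to this orbit closure changes the dimensions in (3).

If $W$ is semistable, the Hilbert–Mumford theorem [Ke] gives a nontrivial one-parameter subgroup $\gamma$ along which its Plücker vector converges to a point of a nonzero closed orbit. After translating by $G$, the limit $W_0$ satisfies $m(W_0)=0$. The stabilizer of the limit vector contains $\gamma$, and it is the complexification of its intersection with $SU(q)$ [KN]. Conjugating first in this stabilizer and then in $SU(q)$ makes $\gamma$ diagonal and keeps $m(W_0)=0$. This proves the claim.

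The weights $s$ of $W_0$ make $(\lambda,s)$ admissible. Condition 1 holds because $W_0$ is graded by levels. Condition 2 holds because $d-\delta$ is $0$ or $\lambda$.

The subspaces with the intersection dimensions (3) form a Schubert stratum of codimension
$$\sum_{\tau>\tau'}s(=\tau)\,\bar s(=\tau')=N.$$
This stratum is invariant under the parabolic subgroup defined by $\lambda$, which has codimension $n$ in $G$. So its $G$-saturation has codimension at least $N-n$. Only finitely many such saturations occur, and their real points cover $\mathcal N$. ∎

### 4.2 The extremal problem

Assume $3\le p\le p^*$, and put
$$\delta^*=\frac{2p^*}q=q-1-\delta,\qquad \Gamma=p\delta^*=p^*\delta,\qquad\Delta=\Gamma-2q.$$
Then $\delta^*\ge(q-1)/2$ and $\Gamma\ge6(D-3)/q=(3-o(1))q$. Also $A(p)\le(p-1)(\delta^*+1)$, which gives $c\le\Delta+p+\delta+1$. Hence, uniformly in $p$ as $q\to\infty$,
$$\Gamma\le(3+o(1))\Delta,\qquad c\le(1+o(1))\Delta,\qquad c\le pq.\tag{4}$$

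**Proposition 4.** *For all sufficiently large $q$ and all $3\le p\le D-3$, every admissible pair satisfies $N-n\ge c$.*

*Proof.* Suppose there is a sequence of counterexamples with $q\to\infty$. Replacing $(\lambda,s)$ by $(-\lambda,\bar s)$ exchanges $p$ and $p^*$, and preserves admissibility, $N$, $n$ and $c$. So assume $p\le p^*$. We may also add a constant to $\lambda$.

Let $a_+$ and $a_-$ count the positive and negative coordinates of $\lambda$, and put $a=a_++a_-$. Let $\sigma_i=\operatorname{sgn}\lambda_i$ and $\sigma_{ij}=\sigma_i+\sigma_j$. If $\sigma_e\ne0$, it has the same sign as $\lambda_e$. Condition 2 and Chebyshev's sum inequality give
$$\frac1p\sum_es_e\sigma_e\ \ge\ \frac2q(a_+-a_-)\ \ge\ \frac1{p^*}\sum_e\bar s_e\sigma_e.\tag{5}$$

**Step 1. Along a subsequence, after adding constants to $\lambda$, we have $a=o(q)$.**

We may assume that $p\to\infty$ or that $p$ is constant.

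*Suppose $p\to\infty$.* Define $\varepsilon>0$ by $\varepsilon^2pp^*=D+pq$. Then $\varepsilon\to0$ and $N<n+c\le\varepsilon^2pp^*$.

Take the largest level $\tau$ with $s(\ge\tau)\ge\varepsilon p$, and shift $\lambda$ so that $\tau=0$. Then $s(>0)<\varepsilon p$. Since $N\ge s(\ge0)\,\bar s(<0)$, we also have $\bar s(<0)\le\varepsilon p^*$. Writing $\sigma_e^\pm$ for positive and negative parts, (5) gives
$$\frac1p\sum s_e\sigma_e^-+\frac1{p^*}\sum\bar s_e\sigma_e^+\ \le\ \frac1p\sum s_e\sigma_e^++\frac1{p^*}\sum\bar s_e\sigma_e^-\ \le\ 4\varepsilon.$$
As $p\le p^*$, it follows that $\sum|\sigma_e|\le8\varepsilon p^*$. On the other hand,
$$\sum|\sigma_e|=a_+(a_+-1)+a_-(a_--1)+a(q-a)\ge a(q/2-1).$$
Hence $a=o(q)$.

*Suppose $p$ is constant.* List the levels as $\nu_1\le\dots\le\nu_p$, each repeated according to its integer $s$-weight. Let $U_1,U_2$ be independent, uniformly chosen coordinates of $\lambda$. Then
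$$\frac ND=\sum_{\gamma=1}^p\Pr(U_1+U_2<\nu_\gamma)+o(1),\qquad \frac nD=\Pr(U_1\ne U_2)+o(1).$$
We will prove
$$\sum_{\gamma=1}^p\Pr(U_1+U_2<\nu_\gamma)\ge\Big(1+\frac1{2p^2}\Big)\Pr(U_1\ne U_2).\tag{6}$$
Since $N-n<c=o(D)$, this forces $\Pr(U_1\ne U_2)\to0$. One value is then taken by $q-o(q)$ coordinates, as required.

Choose $\alpha\in\{1,\dots,p\}$ uniformly. Choose an edge of level $\nu_\alpha$ with probability proportional to $s$, and orient it at random. Each end is vertex $i$ with probability $d_i/2p$. By condition 2, the value of $\lambda$ at each end stochastically dominates $U_1$. So we can decrease the two values, using additional randomness, to obtain $u,u'$ that each have the law of $U_1$ and satisfy $u+u'\le\nu_\alpha$.

Let $(\beta,v,v')$ be an independent copy of $(\alpha,u,u')$. Each of the four *cross pairs*
$$(u,v),\quad(u,v'),\quad(u',v),\quad(u',v')$$
has the law of $(U_1,U_2)$. Let $B\le4$ count the cross pairs with unequal entries. Let $L_\gamma$ count those with sum less than $\nu_\gamma$, and put $L=\sum_\gamma L_\gamma$. Then (6) says $\mathbb EL\ge(1+\frac1{2p^2})\mathbb EB$. We use two observations.

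(a) $L_\alpha+L_\beta\ge B$. Indeed, let $(x,y)$ be a cross pair, and let $x',y'$ be the partners of $x,y$ on their edges. If $x<y$, then $x+y'<\nu_\beta$. If $x>y$, then $x'+y<\nu_\alpha$. Each of these two assignments of cross pairs is injective.

(b) If $\nu_\gamma>\max\{\nu_\alpha,\nu_\beta\}$, then $L_\gamma\ge2$. Indeed, both $(u+v)+(u'+v')$ and $(u+v')+(u'+v)$ are less than $2\nu_\gamma$.

By (a) and the monotonicity of $L_\gamma$ in $\nu_\gamma$, we have $L\ge B$ unless $\alpha=\beta=p$ and $\nu_{p-1}<\nu_p$. In that exceptional event, $L\ge B/2\ge B-2$. There are three cases.

* If $\nu_1=\nu_p$, then always $L\ge pB/2\ge3B/2$.
* If $\nu_1<\nu_{p-1}=\nu_p$, then for $\alpha=\beta=1$ we have $L\ge B/2+4\ge B+2$. So $\mathbb E(L-B)\ge2/p^2$.
* If $\nu_{p-1}<\nu_p$, then for $(\alpha,\beta)=(1,1),(1,2),(2,1)$ we have $L\ge L_1+L_2+L_p\ge B+2$. So $\mathbb E(L-B)\ge(6-2)/p^2$.

Since $B\le4$, each case gives (6).

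**Step 2. Eventually $a\le2$ and $a_-\le1$.**

By condition 2, the degrees $d_i$ of the negative vertices sum to at most $a_-\delta$. Using $a=o(q)$, we get
$$\begin{aligned}
s(\ge0)&\ge p-a_-\delta=(1-o(1))p,\\
\bar s(<0)&\ge a_-(q-a-\delta)=(1-o(1))a_-\delta^*,\\
\bar s(=0)&\ge p^*-aq=(1-o(1))p^*.
\end{aligned}$$
Put $p_+=s(>0)$, which is an integer, and $b=a_-+p_+/\delta$. Then
$$N\ge s(\ge0)\,\bar s(<0)+p_+\,\bar s(=0)\ge(1-o(1))\,b\,\Gamma.$$
By (5), $2p_+\ge(a_+-a_-)\delta$. Hence $a\le2b$ and $n\le aq\le2bq$. With (4), this gives
$$(1-o(1))\,b\,\Delta\le N-n<c\le(1+o(1))\Delta.$$
So eventually $b<4/3$. In particular $a_-\le1$ and $a\le2$.

**Step 3. The four remaining cases.**

*Case $(a_+,a_-)=(0,1)$.* Here $n=q-1$. The degree $j$ of the negative vertex is an integer at most $\delta$, so $j\le k(p)$. Thus $N=(p-j)(q-1-j)\ge A(p)$.

*Case $(1,0)$.* The same argument applied to $(-\lambda,\bar s)$ gives $n=q-1$ and $N\ge A(p^*)$.

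*Case $(1,1)$.* Here $n=2q-3$. Say $\lambda_1>0>\lambda_2$. We have $\delta-1\le d_1-1\le p_+<\delta/3$. So $\delta<3/2$ and $p_+=0$. Consequently
$$s_{12}\le d_2\le\delta\le d_1=s_{12}.$$
Thus $\delta\le1$, and $s$ vanishes on the $q-2$ edges $2j$ with $j\ge3$. These edges form the lowest level, so $N\ge p(q-2)=A(p)+q-2$.

*Case $(2,0)$.* Here $n\le2q-3$. Say $\lambda_1,\lambda_2>0$. The edge $12$ is alone on the top level, so $s_{12}\in\{0,1\}$. We have
$$p_++s_{12}=d_1+d_2\ge2\delta>\tfrac32p_+.$$
This forces $s_{12}=p_+=1$ and $\delta\le1$. So $k(p^*)=q-2$ and $N\ge p^*=A(p^*)+q-2$.

In every case $N-n\ge c$, a contradiction. ∎

Lemma 3, Proposition 4 and Theorem B prove the dimension formula in Theorem C.

## 5. The number of moduli

It remains to exclude larger families of orbits with positive-dimensional stabilizers. We work over $\mathbb C$.

**Proposition 5.** *For all sufficiently large $q$ and all $3\le p\le D-3$, the variety*
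$$\mathcal I=\{(W,\xi):0\ne\xi\in\mathfrak g_W\}$$
*has dimension at most $pp^*-\tilde c$.*

*Proof.* By duality, assume $p\le p^*$. Besides (4) and $\tilde c\le c$, the definitions give
$$\tilde c\le(p-2)(q-2)-2.\tag{7}$$

The *Jordan numbers* of an endomorphism $S$ are the integers
$$\dim\ker(S-z)^i-\dim\ker(S-z)^{i-1},$$
indexed by pairs $j=(z,i)$. The space of intertwiners between endomorphisms with Jordan numbers $m_j$ and $m_j'$ has dimension $\sum m_jm_j'$.

*Invariant subspaces.* Fix $0\neq\xi\in\mathfrak{sl}(V)$, with Jordan numbers $m_j$ on $\Lambda^2V$. Let $f(\xi)$ be the codimension in the Grassmannian of the set of $\xi$-invariant subspaces.

Such a subspace $W$ has Jordan numbers $\mu_j\le m_j$. Those with given $\mu$ form a set of dimension
$$\dim\mathrm{Hom}_\xi(W,\Lambda^2V)-\dim\mathrm{End}_\xi(W)=\sum\mu_j(m_j-\mu_j).\tag{8}$$
Put $x=p/D$, $u_j=\mu_j/p$ and $v_j=(m_j-\mu_j)/p^*$. Then $\sum u_j=\sum v_j=1$, and
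$$u_jv_j\le\big(xu_j+(1-x)v_j\big)\big((1-x)u_j+xv_j\big)=\frac{m_j}D\big((1-x)u_j+xv_j\big).$$
So $\sum u_jv_j\le\max_jm_j/D$. Put
$$R=D-\max_jm_j=\min_z\operatorname{rank}\big((\xi-z)|_{\Lambda^2V}\big).$$
We obtain
$$f(\xi)\ge pp^*R/D\ge\Gamma R/q.\tag{9}$$

*Conjugacy classes.* Let $\rho=\min_z\operatorname{rank}((\xi-z)|_V)\geq1$, and let $\chi$ be the dimension of the conjugacy class of $\xi$. The Jordan numbers of $\xi$ on $V$ have sum $q$, maximum $q-\rho$, and sum of squares $q^2-\chi$. Hence
$$\max\{\rho q,\ 2\rho(q-\rho)\}\le\chi\le2\rho q-\rho^2.\tag{10}$$
Also $\xi$ is traceless and has at most $\rho+1$ distinct eigenvalues. So the elements with given $(\rho,\chi)$ form a set of dimension at most $\chi+\rho$. It suffices to show that $f(\xi)$ exceeds the dimension of each such set by at least $\tilde c$.

*Case $\rho\ge3$.* By the intertwiner formula and Cauchy–Schwarz, every eigenspace of $\xi$ on $V\otimes V$ has dimension at most $q^2-\chi$.

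At most half of this dimension lies in $\Lambda^2V$. To see this, decompose $V$ into Jordan blocks. Products of distinct blocks contribute equally to $\Lambda^2V$ and $S^2V$. By Clebsch–Gordan, the tensor square of a block of size $h$ has $h$ blocks, of which $\lfloor h/2\rfloor$ lie in the exterior square.

Therefore $R\ge(\chi-q)/2$. By (10), $\chi\ge6q-18$ and $\rho\le\chi/q$. Now (9) and (4) give
$$f(\xi)-\chi-\rho\ge\frac\chi{2q}(\Delta-2)-\frac\Gamma2\ge\Big(\frac32-o(1)\Big)\Delta>\tilde c.$$

*Case $\rho=2$.* There is an invariant splitting $V=V_0\oplus V_1$ with $\dim V_0\ge q-4$, such that $\xi=z_0I$ on $V_0$ and $\xi-z_0$ has rank two on $V_1$. Considering $V_0\otimes V_1$ for $z=2z_0$, and $\Lambda^2V_0$ for other $z$, gives $R\ge2(q-4)$. Since $\chi+\rho\le4q$, we get
$$f(\xi)-\chi-\rho\ge(2-o(1))\Delta>\tilde c.$$

*Case $\rho=1$.* Either $\xi$ is nilpotent and $R=q-2$, or it is semisimple and $R=q-1$. The elements of each kind form a set of dimension $q+R$. The nonzero Jordan numbers on $\Lambda^2V$ are $D-R$ and $R$. By (8), for some $0\le j\le R$,
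$$f(\xi)=(p-j)(R-j)+j(p^*-R+j)=pR+j(p^*-p-2R)+2j^2.$$
If $p^*-p\ge2q$, then (7) gives
$$f(\xi)-q-R\ge(p-1)(q-2)-q\ge\tilde c.$$
Otherwise $p\sim q^2/4$ and $\Gamma\sim pq/2$. Then
$$f(\xi)-q-R\ge pR-2R^2-2q=(2-o(1))\Gamma>\tilde c.\qquad∎$$

*End of the proof of Theorem C.* Let $Z_j\subset\mathcal N$ be the set where $\dim\mathfrak g_W=j$. Then
$$\dim Z_j+j\le pp^*-\tilde c.$$
This follows from Section 4 for $j=0$, and from Proposition 5 for $j\ge1$. The orbits in $Z_j$ have dimension $q^2-1-j$. So $\operatorname{mod}\mathcal N\le\mathcal M-\tilde c$, and Theorem B gives equality for both $\mathcal N$ and $\mathcal N^{\rm ind}$. ∎

## 6. The remaining types: proof of Theorem A

By (F3) and Theorem B, three tasks remain:

* show that all algebras of types $(2,6)$, $(2,7)$ and $(13,6)$ are Einstein;
* give non-Einstein examples of types $(5,5)$, $(3,6)$, $(12,6)$, of type $(2,q)$ for $q\ge8$, and of type $(D-2,q)$ for $q\ge7$;
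* check indecomposability in these types and in $(6,5)$, $(7,5)$.

### 6.1 Two criteria

Let $M_1,\dots,M_m$ be pairwise disjoint nonempty matchings on $\{1,\dots,q\}$, with real edge weights $t_e$. Put
$$\tau_\alpha=\sum_{e\in M_\alpha}t_e,\qquad d_i=\sum_{e\ni i}t_e.$$

**Criterion 1** [N1, Theorem 3]. Let $W$ be spanned by the bivectors $\sum_{ij\in M_\alpha}e_i\wedge e_j$. Then $\mathfrak n_W$ is Einstein if and only if there are positive weights such that
$$\tau_\alpha+d_i+d_j\ \text{ is the same positive number for all }\alpha\text{ and all }ij\in M_\alpha.\tag{11}$$
The matrix of this system is the Gram matrix of the vectors $e_i+e_j-e_{q+\alpha}\in\mathbb R^{q+m}$. If they are linearly independent, the solution is unique up to positive scaling. One solution with a nonpositive weight then shows that $\mathfrak n_W$ is non-Einstein.

**Criterion 2.** Suppose that positive weights and a constant $C>0$ satisfy
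$$(q-1)\tau_\alpha-d_i-d_j=2C\qquad\text{for all }\alpha\text{ and all }ij\in M_\alpha.\tag{12}$$
Let $W$ be the orthogonal complement of the bivectors $r_\alpha=\sum_{ij\in M_\alpha}\sqrt{t_{ij}}\,e_i\wedge e_j$. Then $\mathfrak n_W$ is Einstein.

*Proof.* Put $y_i=(C+d_i)/(q-1)>0$, $y=\mathrm{diag}(y_i)$ and $Y=\operatorname{tr}y$. By (12), $r_\alpha$ is an eigenvector of $y$ on $\Lambda^2V$, with eigenvalue $\tau_\alpha=|r_\alpha|^2$. Complete the $r_\alpha$ by vectors $w_\beta\in W$ to an orthogonal eigenbasis whose squared lengths equal the eigenvalues.

The sum of $w^Tw$ over such a basis does not depend on the basis. Computing it with multiples of the $e_i\wedge e_j$ gives $(q-2)y+YI$. Also $\sum r_\alpha^Tr_\alpha=\mathrm{diag}(d_i)=(q-1)y-CI$. Hence
$$\sum w_\beta^Tw_\beta=(C+Y)I-y.$$
Write $\psi_z$ for the derivation acting on the generators by a diagonal matrix $z$. Then (1) gives $2\,\mathrm{Ric}=\psi_y+(C+Y)(\psi_I-2I)$. ∎

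### 6.2 Types $(2,6)$, $(2,7)$ and $(13,6)$

By Kronecker's classification (see [N2]), a complex skew pencil is a direct sum of a zero block, singular blocks $K_m$ on $\mathbb C^{2m+1}$, and Jordan blocks $J_l$ on $\mathbb C^{2l}$. For $q\le7$ there are at most three eigenvalues, and a change of basis of the pencil normalizes them.

The table lists all two-dimensional pencils with $q\le7$, omitting zero blocks. Primes indicate different eigenvalues, and $ij$ stands for $e_i\wedge e_j$. Weights are listed in the order of the edges.

| Blocks | Pencil | Solution of (11) | Solution of (12), $q=6$ |
|---|---|---|---|
| $K_1$ | 12; 23 | 1; 1 | 1; 1 |
| $J_1J_1'$ | 12; 34 | 1; 1 | 1; 1 |
| $J_2$ | 12+34; 23 | 1,1; 1 | 2,2; 5 |
| $K_2$ | 12+34; 23+45 | 2,1; 1,2 | 2,1; 1,2 |
| $K_1J_1$ | 12+45; 23 | 1,2; 2 | 1,4; 6 |
| $K_1K_1$ | 12+45; 23+56 | 1,1; 1,1 | 1,1; 1,1 |
| $J_3$ | 12+34+56; 23+45 | 2,1,2; 2,2 | 8,3,8; 10,10 |
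| $J_2J_1$ | 12+34+56; 23 | 1,1,2; 2 | 1,1,6; 10 |
| $J_2J_1'$ | 12+34; 23+56 | 3,3; 1,4 | 9,9; 5,14 |
| $J_1J_1J_1'$ | 12+34; 56 | 3,3; 4 | 3,3; 8 |
| $J_1J_1'J_1''$ | 12+34+56; 23+45+16 | all 1 | all 1 |
| $K_3$ | 12+34+56; 23+45+67 | 3,2,1; 1,2,3 | |
| $K_2J_1$ | 12+34+67; 23+45 | 4,1,6; 4,6 | |
| $K_1J_2$ | 12+34+56; 23+67 | 3,3,2; 2,4 | |
| $K_1J_1J_1$ | 12+45+67; 23 | 1,3,3; 4 | |
| $K_1J_1J_1'$ | 12+45; 23+67 | 2,3; 2,3 | |

The last five rows require $q=7$. Every graph in the table is a forest, except the hexagon, whose weights are all 1. So the coefficients $\sqrt{t_e}$ in Criterion 2 can be produced by a diagonal change of basis. By the two criteria and (F1), all algebras of the three types are Einstein.

### 6.3 Non-Einstein examples

**Types $(5,5)$, $(3,6)$, $(12,6)$.** Take, respectively, the 5-cycle, three disjoint edges, and the octahedron graph. Make each edge its own matching, with weight 1. Add to one matching a non-edge disjoint from its edge, with weight 0. The graphs are regular, so (11) holds. The vectors in Criterion 1 are independent, so the algebras are non-Einstein.

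**Type $(2,q)$, $q\ge8$.** This case also follows from [N2]. Let $u\ge2$.

* For $q=4+2u$, take $M_1=\{12,34\}$, and let $M_2$ consist of $23$ and $u$ isolated edges. The weights
$$(u+2,\ u+2;\ \ 2-u,\ 4,\dots,4)$$
solve (11) with constant $3u+10$.
* For $q=5+2u$, let $M_1$ consist of $12$, $34$ and $u$ isolated edges, and take $M_2=\{23,45\}$. The weights
$$(24-4u,\ 12-7u,\ 30,\dots,30;\ \ 12+8u,\ 24+6u)$$
solve (11) with constant $19u+96$.

Both graphs are forests, so the vectors in Criterion 1 are independent. Both solutions have a nonpositive weight, so the algebras are non-Einstein.

**Type $(D-2,q)$, $q\ge7$.** Let $\mathfrak n$ be the two-step algebra with generators $x_1,\dots,x_q$ and the two relations
$$[x_1,x_2]+[x_4,x_5]+[x_6,x_7]=0,\qquad[x_2,x_3]=0.$$
Put $\kappa=q-1$. On the corresponding matchings, the weights
$$(-2,\ 3\kappa-3,\ 3\kappa-3;\ \ 6\kappa-2)$$
satisfy (12) with $C=3\kappa^2-7\kappa+3$. Define $y$ and $Y$ as in Criterion 2. Then all $y_i$ are positive, and $y_2<y_3$.

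The diagonal derivations are the $\psi_z$ with $z$ in
$$\mathfrak t=\{z:z_1+z_2=z_4+z_5=z_6+z_7\}.$$
We have $y\in\mathfrak t$ by (12). For $z\in\mathfrak t$,
$$\operatorname{tr}\psi_y\psi_z=\kappa\sum y_iz_i+Y\sum z_i-\sum d_iz_i=(C+Y)\sum z_i,$$
$$\operatorname{tr}\psi_I\psi_z=2\operatorname{tr}\psi_z-\sum z_i.$$
So the derivation
$$\phi=\tfrac12\psi_I+\frac{\psi_y}{2(C+Y)}$$
satisfies $\operatorname{tr}\phi\psi=\operatorname{tr}\psi$ for all diagonal derivations $\psi$.

This identity extends to all derivations. Decompose $\mathrm{Der}(\mathfrak n)$ into weight spaces for $\mathfrak t$. On a nonzero weight space, both traces vanish. The coordinates $z_i$ are pairwise distinct functionals on $\mathfrak t$. Hence a derivation of weight zero is the sum of some $\psi_z$ and a derivation with image in $[\mathfrak n,\mathfrak n]$. The second summand contributes to neither trace.

The map $x_3\mapsto x_2$, zero on the other generators, annihilates both relations. It defines a derivation on which $\mathrm{ad}_\phi$ has eigenvalue
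$$\frac{y_2-y_3}{2(C+Y)}<0.$$
By (F2), $\mathfrak n$ is non-Einstein.

### 6.4 Indecomposability

If $q=5$ or $(p,q)=(3,6)$, every proper direct summand is Einstein by (F3). So by (F1), every non-Einstein algebra of such a type is indecomposable.

A decomposable algebra has $p^*\ge q-1$. So all algebras of type $(12,6)$, and of type $(D-2,q)$ with $q\geq7$, are indecomposable.

Our examples with $p=2$ have no abelian factor. A decomposition would express them as sums of two Heisenberg algebras, and such sums are Einstein. This completes the proof of Theorem A. ∎
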